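\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ve}{\varepsilon}
\newcommand{\BP}{\mathbf P}
\newcommand{\BE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\mathbf s}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Sharp thresholds at the spectral edge of preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montealegre and Vu proved that the $n^{1/25}$ largest eigenvalues of the preferential attachment graph are asymptotic to the square roots of the largest degrees, and that a bounded number of leading eigenvectors are localized. We find the exact range of both statements. The first $k$ eigenvalues follow the degrees if and only if $k=o(n)$. The first $k$ eigenvectors are all localized, each on a single star, if and only if $k=o(n^{1/5})$. When every new vertex brings at least two edges, almost all of the first $k$ eigenvectors remain localized for every $k=o(n)$, which is again optimal.
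\end{abstract}
\maketitle

\section{Introduction}

The preferential attachment (PA) graph is the standard model of a growing network with a power law degree sequence. Early simulations of its adjacency matrix \cite{AB,FDBV} suggested that the large eigenvalues and their eigenvectors are produced by individual vertices of high degree. This leads to two questions.

\smallskip
{\bf Question 1.} How many eigenvalues are determined by the largest degrees?

{\bf Question 2.} How many eigenvectors are localized around a single vertex?
\smallskip

Flaxman, Frieze and Fenner \cite{FFF} showed that for fixed $i$, the $i$th eigenvalue is asymptotic to the square root of the $i$th degree. Montealegre and Vu \cite{MV} extended this to $i\le n^{1/25}$ and asked for the threshold. They also proved that each of the first $O(1)$ eigenvectors has one coordinate of size $1/\sqrt2+o(1)$, all others being $o(1)$.

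More is known when the edges are independent, starting with \cite{CLV}. For degree tails $t^{-a}$ with $a>2$, Buc-d'Alch\'e and Knowles \cite{BK} locate the first $o(n/\log^a n)$ eigenvalues and show that their eigenvectors concentrate near a set of resonant vertices. They obtain localization at a single vertex for about $n^{1/(2a+2)}$ eigenvectors. (The PA graph has $a=2$ and dependent edges.) For sparse Erd\H{o}s--R\'enyi graphs, see \cite{ADK,HM}. All these localization results concern eigenvalues which grow at least like a power of $\log n$.

In this paper we determine the thresholds in both questions. Our last theorem reaches eigenvalues which tend to infinity arbitrarily slowly.

\section{New results}

\subsection{The model}
We use the model of \cite{BR,MV}. In $G_{1,t}$, the new vertex $t$ sends an edge to $i<t$ with probability $d(i,G_{1,t-1})/(2t-1)$, and to itself with probability $1/(2t-1)$. The graph $G=G_{m,n}$ is obtained from $G_{1,mn}$ by merging consecutive blocks of $m$ vertices. Throughout, $m$ is fixed, $n\to\infty$, and whp means with probability $1-o(1)$.

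The adjacency matrix $A$ counts edges with multiplicity, and each loop once. Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_n$, and $\mathbf v_1,\dots,\mathbf v_n$ is any corresponding orthonormal eigenbasis. We write $d_u$ for the degree of $u$, and $\Delta_1\ge\Delta_2\ge\cdots$ for the ordered degrees.

\subsection{Edge eigenvalues}

\begin{theorem}\label{eval}
Let $m\ge1$. If $k=o(n)$, then
\[\max_{i\le k}\big|\lambda_i/\sqrt{\Delta_i}-1\big|\longrightarrow0\quad\text{in probability.}\]
If $k\ge\theta n$ with $\theta>0$ fixed, then whp this maximum exceeds a positive constant.
\end{theorem}

The spectral measure of $G$ converges in probability to a deterministic measure $\mu_m$; this follows by letting the truncation parameter of \cite{MV} tend to zero. We obtain its tail, whose exponent was predicted in \cite{DGMS}.

\begin{coro}\label{tail}
If $k\to\infty$ and $k=o(n)$, then whp $\lambda_k=(1+o(1))(m(m+1)n/k)^{1/4}$. Moreover, $\mu_m((x,\infty))\sim m(m+1)x^{-4}$ as $x\to\infty$.
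\end{coro}

\subsection{Localization of the leading eigenvectors}
Let $\one_u$ be the coordinate vector of $u$. The \emph{star vector} at $u$ is $\bs_u=\frac1{\sqrt2}(\one_u+A\one_u/\|A\one_u\|)$.

\begin{definition}
A unit vector $\phi$ is \emph{$\ve$-localized} if $\min_\pm\|\phi\pm\bs_u\|\le\ve$ for some $u$ with $d_u\ge1/\ve$.
\end{definition}

An $o(1)$-localized vector has one coordinate of size $1/\sqrt2+o(1)$ and all others $o(1)$, which is the conclusion of \cite{MV}.

\begin{theorem}\label{all}
Let $m\ge1$.
\begin{enumerate}[(i)]
\item If $k=o(n^{1/5})$ and $\ve>0$ is fixed, then whp all of $\mathbf v_1,\dots,\mathbf v_k$ are $\ve$-localized.
\item There is $c=c(m)>0$ such that for every fixed $\theta>0$ and every $\omega\to\infty$, with probability at least $1-\exp(-c\theta^{5/4})-o(1)$, some $\mathbf v_i$ with $i\le\theta n^{1/5}$ has two coordinates of absolute value at least $1/\omega$.
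\end{enumerate}
\end{theorem}

Since $\omega$ may grow arbitrarily slowly, (ii) shows that the conclusion of \cite{MV} does not hold whp for $k=\theta n^{1/5}$. The exceptional eigenvectors are nevertheless rare.

\begin{theorem}\label{most}
Let $m\ge2$ and $k=o(n)$. For every fixed $\ve>0$, whp at least $(1-\ve)k$ of $\mathbf v_1,\dots,\mathbf v_k$ are $\ve$-localized.
\end{theorem}

\subsection{Remarks}
At most $2m\ve n$ vertices have degree at least $1/\ve$. Hence, for $\ve<1/2$, at most $2m\ve n$ of the $\mathbf v_i$ are $\ve$-localized, and Theorem \ref{most} cannot be extended to $k=\theta n$. Its proof uses $m\ge2$, and we do not settle the case $m=1$ of that theorem.

Theorem \ref{eval} refines the star decomposition of \cite{CLV,FFF,MV}. Theorem \ref{all} uses the chain argument of Erd\H{o}s \cite{Er}, which Bourgain and Kenig \cite{BoK} brought to localization problems. Theorem \ref{most} combines fractional moments \cite{AM} with an induction on scales in the spirit of \cite{FS}. The idea of separating eigenvalues by propagating anti-concentration through the resolvent recursion of a tree appears in \cite{ADK}, where the typical degree is large. Here it is bounded, and the required estimate (Proposition \ref{reg}) is our main technical step.

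\section{Tools from Linear Algebra}

Every vertex \emph{owns} the $m$ edges it sends. Applying $2|ab|\le ta^2+b^2/t$ to each edge gives the first lemma.

\begin{lemma}\label{form}
If $G'\subset G$ has degrees $r_v$ and $t>0$, then $|\langle\phi,A_{G'}\phi\rangle|\le\sum_v(r_v/t+mt)\phi_v^2$. In particular, $\|A_{G'}\|\le2\sqrt{m\max r_v}$.
\end{lemma}

The second follows from the spectral theorem and Cauchy interlacing.

\begin{lemma}\label{quasi}
Let $B$ be symmetric, $\|\psi\|=1$ and $\|(B-\lambda)\psi\|\le\rho$. Then $B$ has an eigenvalue within $\rho$ of $\lambda$, and $\psi$ is within $\rho/\eta$ of the spectral subspace of $(\lambda-\eta,\lambda+\eta)$. If deleting one row and the corresponding column leaves no eigenvalue in this interval, the subspace has dimension at most one.
\end{lemma}

\section{Tools from Probability}

We use the representation of Bollob\'as and Riordan \cite{BR}. Let $\Gamma_t$ be the partial sums of independent standard exponential variables, with $\Gamma_0=0$, and let $R_t=\sqrt{\Gamma_t}$. We call the $R_t$ the \emph{weights}. Given the weights, the edges $t\in[mn]$ are independent. Edge $t$ is owned by $\lceil t/m\rceil$, chooses a uniform point of $[0,R_t]$, and goes to the vertex $i$ whose interval $(R_{m(i-1)},R_{mi}]$ contains that point. Let $p(t,i)$ be the probability that it goes to $i$. Put
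\begin{gather*}
\gamma_i=\Gamma_{mi}-\Gamma_{m(i-1)},\qquad x_i=\sqrt{n/i},\qquad w_i=2\sqrt{mn}\,(R_{mi}-R_{m(i-1)}),\\
z_i=w_i+x_i,\qquad \bar w_i=\sum_{mi<t\le mn}p(t,i).
\end{gather*}

Let $\Omega$ be the event that for all $t\ge1$ and $j\le n$,
\[\Gamma_t\ge t/C_0,\qquad|\Gamma_t-t|\le C_0t^{2/3},\qquad\sum_{i\le j}\gamma_i^4+\sum_{n-j<i\le n}\gamma_i^4\le C_0j.\]
By the strong law and the law of the iterated logarithm, $\BP[\Omega]\to1$ as $C_0\to\infty$, uniformly in $n$. We may therefore fix $C_0$ and work on $\Omega$. Its indicator is implicit in all upper bounds for probabilities and expectations, and constants $c,C$ may depend on $m$ and $C_0$.

The following estimates are checked in the Appendix. On $\Omega$ we have $w_i\asymp\gamma_ix_i$ and
\begin{equation}\label{basic}
\#\{i:z_i\ge y\}\le\frac{Cn}{y^2},\qquad p(t,i)\le\frac{Cw_ix_{\lceil t/m\rceil}}n,\qquad\bar w_i=w_i\Big(1-\frac1{x_i}+O(n^{-1/3})\Big).
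\end{equation}
In particular $z_i\le C\sqrt n$, and given the weights, the expected number of edges between $i$ and $j$ is at most $Cz_iz_j/n$. On $\Omega$, the joint density of any collection of the $w_i$ is at most $\prod q_i(w_i)$, where
\begin{equation}\label{dens}
q_i(w)=Cx_i^{-1}e^{-cw/x_i},\qquad\sum_i(w+x_i)^aq_i(w)\le C_anw^{a-3}\quad(0\le a<3).
\end{equation}

Write $\cD(y)=\#\{u:d_u>y\}$ and $\cN(\lambda)=\#\{i:\lambda_i>\lambda\}$. The next lemma is a form of the usual power law.

\begin{lemma}\label{deg}
If $y\to\infty$ and $y=o(\sqrt n)$, then whp both $\cD(y)$ and $\#\{i:w_i>y\}$ equal $(1+o(1))m(m+1)n/y^2$.
\end{lemma}
\begin{proof}
Let $k=n/y^2$. Uniformly for $i\ge\sqrt k$, we have $w_i=(1+o(1))\gamma_ix_i$. The events $\gamma_ix_i>y$ are independent, and their probabilities sum to $(1+o(1))k\BE\gamma_1^2=(1+o(1))m(m+1)k$. This handles the $w_i$. Fix $\ve>0$. Except with probability $Ce^{-c\sqrt y}$ we have $\gamma_i\le\sqrt y$. By \eqref{basic} and Chernoff's bound, the expected number of $i$ for which $d_i$ and $w_i$ lie on opposite sides of $[(1-\ve)y,y]$ or of $[y,(1+\ve)y]$ is therefore $O(ne^{-c\sqrt y})=o(k)$.
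\end{proof}

We also quote two results. By \cite{BRST}, whp the number of vertices of degree $d$ is
\begin{equation}\label{brst}
(1+o(1))\frac{2m(m+1)\,n}{d(d+1)(d+2)},\quad\text{uniformly for }m\le d\le n^{1/15}.
\end{equation}
By \cite{BBCS,GHHR}, $G$ converges locally in probability to the P\'olya-point tree. In that tree every vertex has $m$ older neighbours, and up to any fixed depth, every prescription of the numbers of additional younger neighbours has positive probability.

\section{Edge Eigenvalues and Proof of Theorem \ref{eval}}

We use a different star decomposition at each scale.

\step{Step 1: the stars.}
Let $E\le n^{0.3}$ be a large power of $2$, and $H=\{u:x_u\ge E^{3/2}\}$. For each $v\notin H$ with exactly one edge into $H$, put that edge in $F$. Then $F$ is a disjoint union of stars centred in $H$. Let $r_u$ be the degree of $u$ in $G-F$, and
\[X_E=\{u:r_u>E^{-1/4}(d_u+E^2)\}.\]
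If $u\notin H$, then \eqref{dens} and Chernoff's bound give $\BP[d_u>E^{7/4}]\le Ce^{-cE^{1/4}}$. Let $u\in H$. An edge owned by $v\notin H$ enters $H$ with probability at most $Cx_vE^{-3/2}$. So, given the weights, $r_u$ is a sum of independent bounded terms with total mean at most $2m+Cw_uE^{-3/2}\log E$. Except with probability $Ce^{-cE}$, we have $r_u\le w_u/E+E$ and $w_u\le4d_u+E$, and then $u\notin X_E$. By Markov's inequality, for any $E_*\to\infty$, whp
\begin{equation}\label{XE}
|X_E|\le n\exp(-E^{1/5})\quad\text{for all such }E\ge E_*/4.
\end{equation}

\step{Step 2: counting eigenvalues.}
If $\phi$ vanishes on $X_E$, Lemma \ref{form} with $t=E^{7/8}$ gives
\begin{equation}\label{noise}
|\langle\phi,A_{G-F}\phi\rangle|\le CE^{-9/8}\sum_v(d_v+E^2)\phi_v^2.
\end{equation}
Let $\lambda\in[E,2E]$ and $\delta=C'E^{-1/8}$, with $C'$ large. If $\phi$ also vanishes where $d_v>\lambda^2$, then $\langle\phi,A_F\phi\rangle\le\lambda\|\phi\|^2$. By the min-max principle,
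\[\cN((1+\delta)\lambda)\le\cD(\lambda^2)+|X_E|.\]
A vertex $u\notin X_E$ with $d_u>(1+\delta)\lambda^2$ is the centre of a star with $d_u^*\ge(1-2E^{-1/4})d_u$ leaves. Keep those stars which avoid $X_E$; their leaves have degree at most $E^2$. Give the centres arbitrary values $\phi_u$, the leaves of $u$ the value $\phi_u/\lambda$, and other vertices the value $0$. Then $\langle\phi,(A_F-\lambda)\phi\rangle=\sum_u(d_u^*/\lambda-\lambda)\phi_u^2$, while \eqref{noise} is at most $CE^{-9/8}\sum_ud_u\phi_u^2$. So $A-\lambda$ is positive definite on these vectors, and
\[\cN(\lambda)\ge\cD((1+\delta)\lambda^2)-|X_E|.\]

\step{Step 3: the case $k=o(n)$.}
Fix $\ve>0$. By \eqref{XE}, $X_E$ is empty for $E\ge\log^6n$. For smaller $E$, \eqref{brst} shows that changing $y\asymp E^2$ by a factor $1+\ve/2$ changes $\cD(y)$ by at least $c\ve n/E^4>|X_E|$. For $\lambda\ge n^{0.3}$ all the counts vanish. Hence whp
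\begin{equation}\label{count}
\cD((1+\ve)\lambda^2)\le\cN(\lambda)\le\cD((1-\ve)\lambda^2)\quad\text{for all }\lambda\ge E_*.
\end{equation}
We may assume $k\to\infty$. With $E_*=(n/k)^{1/8}$, Lemma \ref{deg} gives $\Delta_k/E_*^2\to\infty$, and the first assertion follows. Corollary \ref{tail} also follows from \eqref{count} and Lemma \ref{deg}; for its second part, let $\lambda$ tend to infinity sufficiently slowly along any sequence of continuity points of $\mu_m$.

\step{Step 4: the case $k\ge\theta n$.}
Fix a large even $d$. By local convergence, whp there is a vertex $u$ of degree $d$ with the following properties. Its ball of radius $4$ is a tree, half of its neighbours have degree $m$, the other half have degree $m+1$, and the vertices at distance $2$ or $3$ have degree at most $m+1$.

Let $\lambda>0$ solve $\lambda^2=d+d(m-\frac12)\lambda^{-2}$. Set $\psi_v=\lambda^{-j}$ at distance $j\in\{0,2,3\}$ from $u$, set $\psi_v=\lambda^{-1}+(d_v-1)\lambda^{-3}$ at distance $1$, and $\psi_v=0$ elsewhere. Then $(A-\lambda)\psi$ vanishes up to distance $1$, and has $O(d)$ nonzero entries, each $O(\lambda^{-3})$. So some $\lambda_i$ is within $O(1/d)$ of $\lambda$, and $\lambda_i^2=d+m-\frac12+O(d^{-1/2})$. Since $\operatorname{Tr}A^2\le2m^2n$, we have $i\le\theta n$ for large $d$. As $\Delta_i$ is an integer, $|\lambda_i/\sqrt{\Delta_i}-1|\ge c/d$. \qed

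\section{Localization of All Leading Eigenvectors}

In this section we prove Theorem \ref{all}. The letter $L$ denotes a power of $\log n$ which may change from line to line. Put $E_0=n^{1/5}$, fix $c_0>0$, and consider $\lambda\ge c_0E_0$.

\subsection{Reduction to the hubs}
Let $H=\{v:v\le E_0\log^{10}n\}$ and $Q=[n]\setminus H$. An edge from $Q$ to $H$ is \emph{crossing}. For $v\in H$, let $\beta_v$ be the restriction of $A\one_v$ to $Q$, let $\eta_v^2$ be the number of crossing edges at $v$, and put
\[y_v=\sqrt{w_v},\qquad\sigma_{uv}=1+|y_u-y_v|.\]
Given the weights, $\eta_v^2$ is independent of $G[H]$ and has mean $w_v(1+O(n^{-1/3}))$. Thus
\begin{equation}\label{gauss}
\BP[|\eta_v-y_v|>t\mid\text{weights}]\le Ce^{-ct^2}.
\end{equation}
The following properties hold whp.
\begin{enumerate}[(P1)]
\item There are at most $L$ loops, $\|A\|\le Cn^{1/4}$, and $\|A_Q\|=o(E_0)$.
\item Every $v\in H$ has $|\eta_v-y_v|\le\log n$ and degree at most $L(1+y_v/E_0)^2$ in $G[H]$. The degrees of its neighbours in $Q$ sum to at most $L\sqrt n$.
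\item Every interval $[y,y+y/E_0]$ with $y\ge c_0E_0/4$ contains at most $L$ of the $y_v$.
\end{enumerate}
Indeed, whp $d_a\le C\min(\sqrt n,x_a\log^2n)$ for all $a$, and the expected number of loops is $O(\log n)$. With Lemma \ref{form} this gives (P1). Property (P2) is Chernoff's bound. For its last part, the sum of $x_a$ over the owners of the crossing edges at $v$ has independent terms at most $\sqrt n$, and mean at most $Cw_v\log n$. In (P3), the $j$th factorial moment of the count is at most $C^j$ by \eqref{dens}.

For $u,v\in H$, possibly equal, consider the walks from $u$ to $v$ which consist of a crossing edge, a self-avoiding path of length $j\ge0$ in $Q$, and a different crossing edge. Let $W_{uv}$ be the sum of $E_0^{-j/2}$ over these walks. For $y_u\ge c_0E_0/4$ define, with all indices in $H$,
\[\cE_u=\sum_a\frac{W_{ua}}{\sigma_{ua}}+\sum_{a\ne u}\frac{A_{ua}}{\sigma_{ua}}\Big(\sum_{b\ne u,a}\frac{y_uA_{ab}}{\sigma_{ub}}+\sum_{b\ne a}\frac{W_{ab}}{\sigma_{ub}}\Big).\]
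We claim that in expectation, and hence whp,
\begin{equation}\label{err}
\sum_{u,v}W_{uv}\le LE_0,\qquad\sum_uW_{uu}\le L,\qquad\sum_u\cE_u\le L.
\end{equation}
Let $\zeta_a=z_a/\sqrt n$. Since $\sum_{a\le n}\zeta_a^2\le C\log n$, the mean of $W_{uv}$ given the weights is at most $L\zeta_u\zeta_v$. After integration against the $q_a$, we have
\[\sum_{a\in H}\zeta_a\le L\sqrt{E_0},\quad\sum_{a\in H}\zeta_a^2\le L,\quad\sum_{a\in H\setminus u}\frac{\zeta_a}{\sigma_{ua}}\le\frac{L\sqrt{E_0}}{y_u},\quad\sum_{a\in H\setminus u}\frac{\zeta_a^2}{\sigma_{ua}}\le\frac L{y_u}.\]
For the last two bounds, use the first two when $y_a<y_u/2$, and \eqref{dens} otherwise. Thus $\cE_u$ contributes at most $L(\zeta_u/\sqrt{E_0}+\zeta_u^2)$, and \eqref{err} follows.

Let $\cG=(\lambda-A_Q)^{-1}$. By its Neumann series, $\cG$ is entrywise at least $\lambda^{-1}I$ and entrywise nonincreasing in $\lambda$, and $\|\lambda\cG-I\|=o(1)$. Erasing loops from walks writes $\cG_{ab}$ as a sum over self-avoiding paths from $a$ to $b$. A path of length $j$ contributes a product of $j+1$ diagonal resolvent entries of induced subgraphs, each at most $2/\lambda$. Hence $V_{uv}:=\langle\beta_u,\cG\beta_v\rangle\le2W_{uv}/\lambda$ for $u\ne v$.

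An eigenvector $\phi$ with eigenvalue $\lambda$ satisfies
\begin{equation}\label{schur}
\phi=\sum_{v\in H}\phi_v(\one_v+\cG\beta_v),\qquad D_v(\lambda)\phi_v=\sum_{a\in H\setminus v}(A_{va}+V_{va})\phi_a,
\end{equation}
where $D_v(\lambda)=\lambda-A_{vv}-\langle\beta_v,\cG\beta_v\rangle$ is increasing. Pairs of different crossing edges contribute at most $2W_{vv}/\lambda$ to $\langle\beta_v,\cG\beta_v\rangle$. Also $\cG_{aa}=\lambda^{-1}+A_{aa}\lambda^{-2}+O(d_a\lambda^{-3})$. So (P1) and (P2) give
\begin{equation}\label{diag}
D_v(\lambda)=(\lambda-\eta_v)(1+\eta_v/\lambda)+O(1).
\end{equation}

\begin{lemma}\label{core}
Assume (P1)--(P3) and \eqref{err}. Let $\omega\to\infty$ with $\omega\le\log n$. Let $\phi$ be a unit eigenvector with eigenvalue $\lambda=\tau E_0$, where $\tau\ge c_0$.
\begin{enumerate}[(a)]
\item $|\phi_v|\le L/(1+|\lambda-y_v|)$ for $v\in H$.
\item The set $\mathcal R=\{v\in H:|y_v-\lambda|\le n^{0.01}\tau^2\}$ spans a matching, up to loops and multiplicities. If $|y_u-\lambda|$ is at most a fixed power of $\log n$, then
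\[D_u\phi_u=A_{uu'}\phi_{u'}+O(n^{-0.004}),\]
where $u'$ is the partner of $u$, and the first term is absent if there is none.
\item Let $\mathcal C=\{u\in H:|\eta_u-\lambda|\le\omega\}$. Then $\sum_{u\in\mathcal C}\phi_u^2\ge c$ and, in norm,
\[\phi=\sum_{u\in\mathcal C}\phi_u(\one_u+\cG\beta_u)+o(1),\qquad\one_u+\cG\beta_u=\sqrt2\,\bs_u+o(1)\quad(u\in\mathcal C).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Cauchy--Schwarz in \eqref{schur}, with (P2) and \eqref{err}, gives $|D_v\phi_v|\le L(1+y_v/E_0)$. By \eqref{diag}, $|\lambda-y_v||\phi_v|\le L\tau$. Sum this over $v$, using (P3) when $y_v\ge\lambda/2$ and $|H|\le LE_0$ otherwise. We get $\sum_H|\phi_v|\le L$. Now \eqref{schur} gives $|D_v\phi_v|\le L$. This proves (a), even with the factor $1+\eta_v/\lambda$ on the left. Summing again,
\begin{equation}\label{far}
\sum_{v\in H:\,|y_v-\lambda|>t}(1+\eta_v/\lambda)^2\phi_v^2\le L/t\qquad(1\le t\le\lambda).
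\end{equation}

We have $\tau\le Cn^{1/20}$. A path $u,a,b$ in $\mathcal R$ would give $\cE_u\ge c\lambda n^{-0.02}\tau^{-4}\ge cn^{0.03}$, contrary to \eqref{err}. In row $u$ of \eqref{schur}, the neighbours outside $\mathcal R$ contribute at most $L\tau(n^{0.01}\tau^2)^{-1/2}$, by (P2) and \eqref{far}. The terms $V_{ua}$ contribute at most $L\cE_u/\lambda$, by (a). This proves (b).

Let $t$ be a large power of $\log n$, so that \eqref{far} is $o(1)$. By (b) and (P3), the sum of $D_u^2\phi_u^2$ over $|y_u-\lambda|\le t$ is $O(1)$. Hence $\sum_{H\setminus\mathcal C}(1+\eta_v/\lambda)^2\phi_v^2=o(1)$. A vertex of $Q$ owns at most $m$ crossing edges, so for sums over any subset of $H$,
\[\Big\|\sum\phi_v(\one_v+\cG\beta_v)\Big\|^2\le C\sum(1+\eta_v/\lambda)^2\phi_v^2.\]
This gives the first two claims of (c). The last follows from $\|\lambda\cG-I\|=o(1)$, $\|\beta_u\|^2=\eta_u^2+O(W_{uu})$ and (P2).
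\end{proof}

\subsection{Proof of Theorem \ref{all}(i)}
Increasing $k$ if necessary, assume $k\to\infty$. By Corollary \ref{tail}, it suffices to treat $\lambda\ge Y:=(n/k)^{1/4}$. Take $c_0=1$, and choose $\omega\to\infty$ with $\omega\le\log n$ and $\omega(E_0/Y)^5\to0$.

\step{Step 1: adjacent hubs.}
By \eqref{dens} and \eqref{gauss}, the expected number of adjacent pairs $u\ne v$ in $H$ with $y_u,y_v\ge Y/2$ and $|\eta_u-\eta_v|\le20\omega$ is at most
\[C\omega\int_{Y/2}^\infty n^{-1}(ny^{-3})^2\,dy=O(\omega(E_0/Y)^5)=o(1).\]
Call $G$ \emph{typical} if it has no such pair and satisfies (P1)--(P3) and \eqref{err}.

\step{Step 2: two equations for one eigenvalue.}
Suppose that $G$ is typical and that $\phi$ is not $\ve$-localized. By Lemma \ref{core}(c) and $|\mathcal C|\le L$, there are distinct $u,v\in\mathcal C$ with $|\phi_u|,|\phi_v|\ge1/L$. We then say that $G$ is \emph{critical} for $(u,v)$. These vertices are not adjacent, and $\sigma_{uv}\le L$. Every neighbour $a\in H\setminus u$ of $u$ has $|\eta_a-\lambda|\ge19\omega$, so $|D_a|\ge\sigma_{ua}/L$. Define
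\[F_u(\lambda)=D_u(\lambda)-\sum_{a\in H\setminus u,\ a\sim u}A_{ua}^2/D_a(\lambda).\]
Substitute the rows of these neighbours into row $u$ of \eqref{schur}, and bound the remaining coordinates by Lemma \ref{core}(a). Doing the same for $v$, we obtain
\begin{equation}\label{two}
\lambda|F_u(\lambda)|\le L\cE_u,\qquad\lambda|F_v(\lambda)|\le L\cE_v.
\end{equation}

\step{Step 3: chains.}
Fix $u,v$. Condition on the weights and on everything except how the $N=\eta_u^2+\eta_v^2$ crossing edges at $\{u,v\}$ are split between the two. Each goes to $u$ independently with probability $w_u/(w_u+w_v)$. Order the splits by inclusion of the set going to $u$, and suppose that some split is critical.

The following do not depend on the split: $G[H]$, the sum $W_{uu}+2W_{uv}+W_{vv}$, and, for $a,b\notin\{u,v\}$, the quantities $D_a$, $W_{ab}$ and $W_{ua}+W_{va}$. Let $\cE^*$ be the minimum of $\cE_u+\cE_v$ over all splits. Since $\sigma_{uv}\le L$, every split has $\cE_u+\cE_v\le L\cE^*$.

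The eigenvalue of a critical split lies within $\omega$ of $\sqrt{N/2}$. On this interval the denominators in $F_u$ and $F_v$ do not vanish, so $F_u$ and $F_v$ are increasing. Moving $j$ edges from $v$ to $u$ lowers $F_u(\lambda)$ and raises $F_v(\lambda)$, each by at least $j/\lambda$. Suppose this move takes a critical split with eigenvalue $\lambda$ to a critical split with eigenvalue $\lambda'$. Use \eqref{two} for $u$ if $\lambda'\le\lambda$, and for $v$ otherwise. In both cases $j\le L\cE^*$. Thus a chain contains at most $1+L\cE^*$ critical splits.

A critical split has size $N/2+O(\omega\sqrt N)$, and $N\asymp y_u^2$. Each such size has binomial probability at most
\[\pi_{uv}=Cy_u^{-1}\exp\big(-c(|y_u-y_v|-C\omega)_+^2\big).\]
Averaging over a uniformly random maximal chain, the conditional probability of a critical split is at most $(1+L\cE^*)\pi_{uv}$.

Finally, sum over the pairs with $y_u,y_v\ge Y/2$ and $\sigma_{uv}\le L$. By \eqref{dens},
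\[\BE\sum\pi_{uv}\le C\omega\int_{Y/2}^\infty(ny^{-5})^2y^{-1}\,dy=O(\omega(E_0/Y)^{10})=o(1).\]
By (P3), which concerns only the weights, each $u$ lies in at most $L$ pairs. So the terms with $\cE^*$ contribute at most $LE_0^{-1}\BE\sum_u\cE_u=o(1)$. \qed

\subsection{Proof of Theorem \ref{all}(ii)}
Let $k'=\lfloor\theta E_0/(20m(m+1))\rfloor$ and $Y=(n/k')^{1/4}$, and choose $c_0$ with $c_0E_0\le Y/2$. By \eqref{count} and Lemma \ref{deg}, whp $\cN(Y/2)\le\theta E_0$.

We first find two adjacent hubs of nearly equal weight. In this paragraph the constants depend only on $m$. By the law of large numbers, whp at least $ck'$ vertices $u\in(k',2k']$ have $y_u\in[Y,2Y]$, and $\Gamma_t/t\in[1/2,2]$ for all $t\ge mk'$. Reveal the vertices $v\in(2k',3k']$ in order, with their weights and edges. While the past satisfies these conditions, $y_v$ has conditional density at least $c/Y$ on $[Y/2,3Y]$. Given such a value, the first edge of $v$ goes to each of the above $u$ with probability at least $c/k'$. So with conditional probability at least $c/Y$, it goes to one with $|y_u-y_v|\le1$. Such an edge $uv$ therefore exists with probability at least $1-\exp(-c\theta^{5/4})-o(1)$. Take the first one.

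Let $\omega\to\infty$ with $\omega\le\log n$. By \eqref{gauss}, whp $|\eta_u-y_u|,|\eta_v-y_v|\le\omega$. By \eqref{dens} and \eqref{gauss}, the expected number of ways to choose such an edge and a third vertex $a\in H$ with $|\eta_a-y_u|\le3\omega$ is $O(\omega)$. So whp there are at most $\omega^2$ such $a$.

At $\lambda=\eta_u$, the vector $\psi=\one_u+\cG\beta_u$ has $\psi_u=1$ and $\|\psi\|^2=2+o(1)$. Also $\|(A-\lambda)\psi\|\le L$, by (P2), \eqref{err} and \eqref{diag}. By Lemma \ref{quasi}, for a sufficiently large power $L_1$ of $\log n$,
\[\sum_{i:\,|\lambda_i-\eta_u|\le L_1}\mathbf v_i(u)^2\ge\tfrac12-o(1).\]
By Lemma \ref{core}(c) and Bessel's inequality, this sum has at most $L$ terms, and at most $C\omega^2$ of them have $|\lambda_i-\eta_u|\le\omega$. For each term, $u$ and $v$ are partners in Lemma \ref{core}(b). Hence $\sum D_u(\lambda_i)^2\mathbf v_i(u)^2=O(1)$, and the terms with $|\lambda_i-\eta_u|>\omega$ contribute $o(1)$.

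So some $i$ has $|\lambda_i-\eta_u|\le\omega$ and $|\mathbf v_i(u)|\ge c/\omega$. Since $|D_v(\lambda_i)|\le C\omega$, Lemma \ref{core}(b) at $v$ gives $|\mathbf v_i(v)|\ge c/\omega^2$. As $\omega$ may grow arbitrarily slowly, this proves (ii). \qed

\section{The Resolvent of a Random Tree}

From now on $m\ge2$. To prove Theorem \ref{most}, we will attach to a typical hub an approximate eigenvector whose error is smaller than every power of $n$. This section contains the estimates at a fixed energy.

\subsection{The tree}
Fix weights in $\Omega$ and a vertex $u$, and put $E=\sqrt{w_u}$. We assume $E\to\infty$ and $E\le n^{0.21}$. Set
\begin{gather*}
\ell=\log E,\qquad s=\ell^{-3/4},\qquad\sigma=\ell^{-15/16},\qquad r_0=\lceil\ell^{7/8}\rceil,\qquad\delta=10^{-3},\qquad\alpha=\delta s/4,\\
\Lambda=E^s=e^{\ell^{1/4}},\qquad M=e^{\ell^{1/3}},\qquad K=e^{\ell^{3/4}},\qquad I=[E-\sqrt E,E+\sqrt E].
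\end{gather*}
Let $\kappa_i=E^{2.02}+z_i$. A label $i\in[n]$ is \emph{bad} if
\begin{equation}\label{bad}
|w_i-E^2|\le E^{1.8},\quad\text{or}\quad\big(z_i>E^{2.02}\text{ and }w_i\le z_i^{0.996}\big),\quad\text{or}\quad w_i>x_i\sqrt{\kappa_i}.
\end{equation}
Other labels have $\bar w_i=w_i+O(\sqrt{\kappa_i})$, by \eqref{basic}. We assume that $u$ is \emph{regular}, meaning that
\begin{equation}\label{regular}
E\le x_u\le E^{2.01},\qquad\sum_{i\text{ bad}}\kappa_i^{2.003}\le n.
\end{equation}

Grow a tree from a root $o$ with label $u$. A node with label $i$ has two kinds of children, all chosen independently.
\begin{itemize}
\item For each $t\in(mi,mn]$, it has a Poisson number, of mean $p(t,i)$, of \emph{down-children} with label $\lceil t/m\rceil$. At such a child, the edge $t$ is declared used.
\item For each edge $t$ owned by $i$ and not used at this node, it has one \emph{up-child}, whose label has law $p(t,\cdot)$.
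\end{itemize}
Labels may repeat. Since $m\ge2$, every node has an up-child. We write $z_v$, $\kappa_v$ and so on for the values at the label of a node $v$, and $v^-$ for its parent.

The \emph{cost} of $v$ is the product of $\kappa$ along the path from $o$ to $v$, excluding $o$. The finite tree $T(N)$ consists of the \emph{interior} nodes, whose cost is at most $N$, and their other children, which are \emph{terminal}. Give each node an independent $U_v$, uniform on $[0,1/E]$. The matrix of $T(N)$ is its adjacency matrix with $U_v$ added to the diagonal at terminal nodes. For $\lambda\in I$, the resolvent recursion is
\[g_v=\frac1{\lambda-\Sigma_v},\qquad\Sigma_v=\sum_{a:\,a^-=v}g_a\ \ (v\text{ interior}),\qquad\Sigma_v=U_v\ \ (v\text{ terminal}).\]
For fixed $\lambda$, these variables have continuous laws and are a.s.\ finite.

By \eqref{basic}, a node labelled $i$ has on average at most $C_1z_iz_j/n$ children labelled $j$. Put $\langle f\rangle=\frac{C_1}n\sum z_i^2f(i)$ and $\langle f\rangle'=\frac{C_1}n\sum z_if(i)$. For $f_j\ge0$, summing over descending paths $v,v_1,\dots,v_r$ gives
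\begin{equation}\label{paths}
\BE\sum f_1(v_1)\cdots f_r(v_r)\le z_v\langle f_1\rangle\cdots\langle f_{r-1}\rangle\langle f_r\rangle'.
\end{equation}
Dyadic summation in \eqref{basic} gives $\langle\kappa^{-t}\rangle\le CE^{-2t}(\ell+1/t)$ for $0<t\le1$. This is $o(1)$ for $t=\sigma$ and $t=\alpha$. Consequently,
\begin{equation}\label{size}
\BE|T(N)|\le Cz_uN^\sigma,\qquad\BE\sum_{v\in T(N)}z_v\le Cz_uN^\sigma\log n.
\end{equation}

Statements about a node $v$ are conditional on the path leading to it. A \emph{side sum} $S$ at an interior node $v$ is either $\Sigma_v$, or $\Sigma_v$ with the term of one specified up-child omitted. Let $d(S)$ be its number of terms.

\begin{lemma}\label{local}
Let $v$ be interior with $z_v\le E^{2.02}$, and let $T'$ be its subtree cut at depth $r_0$, possibly with one up-branch at $v$ omitted. With probability at least $1-E^{-0.006}$, $T'$ has at most $E^{2.1}$ nodes, all with $z\le E^3$, and for every $\lambda\in I$ the recursion in $T'$ satisfies
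\[\Sigma'_a=d'_a/\lambda+O(E^{-0.7})\quad(a\in T'),\qquad|g'_a|\le CE^{-0.8}\quad(a\ne v).\]
Here $d'_a$ is the number of children of $a$ in $T'$.
\end{lemma}
\begin{proof}
We have $\langle\one_{z\le E^3}\rangle\le C\ell$ and $(C\ell)^{r_0}=E^{o(1)}$. Also $\langle1\rangle'\le C$ and $\langle\one_{z>E^3}\rangle'\le CE^{-3}$, and \eqref{regular} gives $\langle\one_{\rm bad}\rangle'\le CE^{-2.02606}$. By \eqref{paths}, except with probability $E^{-0.00606+o(1)}$, the size bounds hold and no node below $v$ is bad. By Chernoff's bound, we may also assume that each interior node at depth $1,\dots,r_0-1$ has $|d'_a-w_a|\le E^{1.7}$. Then $|d'_a-\lambda^2|\ge E^{1.8}/2$ for all $a\ne v$.

Let $n_a$ be the size of the subtree of $a$. We prove the claims, together with $|\Sigma'_a|\le2n_a/\lambda$, starting from the leaves. Since $g'_b-1/\lambda=g'_b\Sigma'_b/\lambda$, the claims for the children of $a$ give
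\begin{equation}\label{flat}
\sum_{b^-=a}|g'_b-1/\lambda|\le CE^{-2.8}n_a\le CE^{-0.7}.
\end{equation}
This gives both bounds on $\Sigma'_a$, and then $|\lambda-\Sigma'_a|\ge cE^{0.8}$ for $a\ne v$.
\end{proof}

\subsection{Regularity and decay}
For a real random variable $X$ and an event $\mathcal A$, put
\[[X;\mathcal A]=\sup_{y\in\mathbb R}\BE\big(|X-y|^{-s}\one_{\mathcal A}\big),\]
and write $[X]$ when $\mathcal A$ is sure. Adding an independent variable to $X$ does not increase $[X]$. Let $g=1/(\lambda-\Sigma)$ and $y'=\lambda-1/y$. Then $|g-y|=|g||y||\Sigma-y'|$, and either $|g-y|\ge|g|/2$ or $|y|\ge|g|/2$. Hence
\begin{equation}\label{mob}
|g-y|^{-s}\le2|g|^{-s}+2|g|^{-2s}|\Sigma-y'|^{-s},
\end{equation}
where the last term is omitted if $y=0$.

At an interior node $v$, let $\Pi_v$ be the sum of $g$ over the down-children. Their number $\nu_v$ is Poisson with mean $\bar w_v$, and their branches are i.i.d. A node is \emph{heavy} if it is terminal, or if $\bar w_v\ge M$ and $\nu_v\ge5$. The \emph{skeleton} of $v$ consists of $v$ and the nodes of $T(N)$ reached from it by up-steps. It records their labels and which of them are heavy.

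\begin{prop}\label{reg}
For large $E$, all $N\ge1$, all $\lambda\in I$, and every side sum $S$ at an interior node $v$, the following hold.
\begin{enumerate}[(a)]
\item If $z_v\le E^{2.02}$, then $\BP[|S-d(S)/\lambda|>1]\le E^{-0.005}$.
\item The sum $X$ of five independent copies of a term of $\Pi_v$ has $[X]\le K$.
\item If $\bar w_v\ge M$, then $[\Pi_v]\le\Lambda^2$ conditionally on $\nu_v\ge5$.
\item Conditionally on the skeleton of $v$, we have $[S;|S|\ge E/2]\le\Lambda^2$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction from the terminal nodes towards the root. Assume the proposition at all possible nodes strictly below $v$. We use the following facts from the Appendix. If $a$ is a child of $b$, then
\begin{equation}\label{steps}
\begin{gathered}
\BE z_a^{4/5}\le C\quad\text{for a down-child},\\
\BE z_a^{4/5}\le Cz_b^{4/5}\quad\text{and}\quad\BP[a\text{ heavy}]\ge c/M\quad\text{for an up-child}.
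\end{gathered}
\end{equation}

\step{Step 1: coarse anti-concentration.}
Call a node \emph{tame} if $1/(2E)\le g\le2/E$. Terminal nodes are tame. By (a), a node below $v$ with $z\le E$ is tame with probability at least $1-2E^{-0.005}$. By \eqref{steps}, a down-child is tame with probability at least $1-E^{-0.004}$. In a sum $\Pi$, condition on the terms which are not tame, and on an infinite list of potential tame terms. The number of tame terms used is Poisson, and each raises the sum by at least $1/(2E)$. So, at $v$ and below,
\begin{equation}\label{ac}
\sup_y\BP[|\Pi-y|\le t]\le C(1+tE)/\sqrt{\bar w}.
\end{equation}

\step{Step 2: decay along paths.}
Let $S$ be a side sum at a node below $v$ whose label is not bad. Then
\begin{equation}\label{nonres}
\BP[|\lambda-S|\le\kappa^\delta]\le\kappa^{-\delta}.
\end{equation}
Indeed, if $z\le E^{2.02}$, then (a) and Chernoff's bound give $|\lambda-S|\ge cE^{0.8}$ except with probability $2E^{-0.005}$. Otherwise $\bar w\ge c\kappa^{0.996}$, and \eqref{ac} gives the bound $C\kappa^{\delta+1/2.02-0.498}\le\kappa^{-\delta}$.

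Let $f(i)=\Lambda^2$ for bad labels and $f(i)=3\kappa_i^{-2\alpha}$ for the others. Consider a given descending path $v_1,\dots,v_r$ of interior nodes below $v$, possibly followed by a given terminal node. We claim that
\begin{equation}\label{decay}
\BE|g_{v_1}\cdots g_{v_r}|^{s/2}\le f(v_1)\cdots f(v_r),\qquad\langle f\kappa^\alpha\rangle\le1/2.
\end{equation}
Here ``given'' is meant as in Mecke's formula for sums over Poisson points, so \eqref{decay} can be inserted in \eqref{paths}. The branches off the path then form independent side sums $S_j$.

The product is the reciprocal of a tridiagonal determinant with off-diagonal entries $-1$ and diagonal entries $X_j=\lambda-S_j$. A terminal node shifts the last entry by at most $1$. Split the expectation according to the set of $j$ with $|X_j|\le6$, and integrate those variables one at a time. The determinant is affine in $X_j$, with a principal minor as coefficient. By Cauchy--Schwarz and (d), each integration replaces the determinant by that minor, at the price of a factor $\Lambda\,\BP[|X_j|\le6]^{1/2}$. By diagonal dominance, the final minor has absolute value at least $\prod(|X_j|/2)$, over the remaining $j$. So node $j$ contributes at most
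\[\Lambda\,\BP[|X_j|\le6]^{1/2}+2\BE\big(|X_j|^{-s/2}\one_{|X_j|>6}\big)\le f(v_j),\]
by \eqref{nonres}. Finally, \eqref{regular} gives $\langle f\kappa^\alpha\rangle\le3\langle\kappa^{-\alpha}\rangle+C\Lambda^2E^{-0.004}=o(1)$.

\step{Step 3: proof of (a).}
Compare $S$ with the sum $S'$ of Lemma \ref{local} by iterating $g-g'=gg'(\Sigma-\Sigma')$. On the event of that lemma $|g'|\le1$, so
\[|S-S'|\le\sum|g_{v_1}\cdots g_{v_{r_0+1}}|,\]
summed over descending paths from $v$. By \eqref{paths} and \eqref{decay}, the moment of order $s/2$ of this sum is at most $Cz_v\Lambda^2E^{-2\alpha r_0}\le1/E$, because $\alpha r_0\to\infty$. Markov's inequality gives (a).

\step{Step 4: proof of (b).}
Let $a$ be an interior node below $v$, and let $d$ be its number of children. Conditionally on its skeleton, we claim that
\begin{equation}\label{onestep}
[g_a]\le C\Lambda^4\,\BE d^2+C\Lambda^2\sup_y\BE\big(d\,|\Sigma_a-y|^{-s}\big).
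\end{equation}
If all children have $|g_b|<1$, then $|g_a|^{-1}\le\lambda+d$, and we apply \eqref{mob}. Otherwise let $b$ maximize $|g_b|$. Then $|g_a|^{-1}\le(\lambda+d)|g_b|$ and $|\Sigma_b|\ge E/2$. Applying \eqref{mob} at $a$ and then at $b$ gives
\[|g_a-y|^{-s}\le C\Lambda^2d\,\big(|\Sigma_b-\lambda|^{-s}+|\Sigma_b-y_b|^{-s}\big),\]
where $y_b$ depends only on $y$ and the other branches. Summing over the possible $b$ and using (d) proves \eqref{onestep}.

If $a$ is not heavy, then $\BE d^2\le CM^2$. So $[g_a]\le M^3(1+[g_b])$ for any up-child $b$. If $a$ is heavy, then $[g_a]\le Mz_a^2$. For a terminal node this follows from \eqref{mob}. For an interior node it follows from \eqref{onestep}, using (c) when $\nu_a\le2\bar w_a$, and (b) with the Poisson tail bound otherwise.

Now take a down-child of $v$. Let $J\ge0$ be the first generation of its skeleton which contains a heavy node, and let $a$ be the first such node. Call the path from the child to $a$ its \emph{line}. Conditionally on the skeleton, the child has
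\[[g]\le\mathcal K:=(2M^3)^{J+1}z_a^2.\]
If $J\ge j\ge1$, then generation $j$ has at least $2^{j-1}$ nodes. So \eqref{steps} gives $\BP[J\ge j]\le C\exp(-c2^j/M)$. It also shows that the sum of $z^{4/5}$ over generation $j$ has mean at most $C^{j+1}$. By Cauchy--Schwarz,
\[\BE\mathcal K^{1/5}\le\sum_{j\ge0}(CM)^{j+1}e^{-c2^j/M}\le e^{C\ell^{2/3}}.\]
For five independent branches, $[X]\le\BE\min_i\mathcal K_i\le(\BE\mathcal K^{1/5})^5\le K$.

\step{Step 5: proof of (c).}
Let $J_0=\lceil3\log_2\ell\rceil$. Call a down-branch \emph{short} if $J\le J_0$ and all nodes of its line are tame. By \eqref{steps}, $\BP[J\le J_0]\ge2\ell^2/M$. By \eqref{steps} and Step 1, the probability that some node of the skeleton up to generation $J_0$ is not tame is at most $C^{J_0}E^{-0.004}=o(1/M)$. Thus $\BP[\text{short}]\ge\frac12\BP[J\le J_0]$. Condition on the skeleton and iterate \eqref{mob} along the line, ending with (c) or with $[U]\le C\Lambda$. It follows that, conditionally on being short, a branch has
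\[[g]\le(C\Lambda^2)^{J_0+2}=M^{o(1)}.\]

Split the Poisson process of down-branches of $v$ into two independent halves. Consider first the part of $[\Pi_v;\nu_v\ge5]$ where the second half has fewer than five points. Conditioning on the two counts and using (b), it is at most $e^{-cM}K$. The part where the second half has at least five points and the first has no short branch is at most $e^{-\ell^2/2}K$. Both are $o(1)$.

Finally, condition on the first half having a short branch. Then $\Pi_v=g+Z$, where $g$ comes from a short branch, and $Z$ is independent of $g$ and includes the second half. Since $|g|\le2/E$, \eqref{ac} for that half gives
\[\BE|g+Z-y|^{-s}\le\Lambda+\BP[|Z-y|\le3/E]\,[g]\le\Lambda+M^{-1/2+o(1)}.\]
As $\BP[\nu_v\ge5]\ge1/2$, (c) follows.

\step{Step 6: proof of (d).}
If $v$ is heavy, use (c). Otherwise $\nu_v\le4$, or $\nu_v$ is Poisson with mean less than $M$. If $|S|\ge E/2$, then one of the following occurs.
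\begin{itemize}
\item An up-child, or one of the first five down-children, has $|g|\ge cE$.
\item $\nu_v\ge6$ and some down-child is not tame.
\item $\nu_v>E^2/8$.
\end{itemize}
By \eqref{mob} and (d) for the child, the first case contributes at most $C(\Lambda^{-1}+\Lambda^{-2}\Lambda^2)\le C$. In the second case, apply (b) to five other down-children; the contribution is at most $ME^{-0.004}K=o(1)$. The third contributes at most $8ME^{-2}K=o(1)$. This completes the induction.
\end{proof}

\section{Localization of Typical Eigenvectors}

\subsection{An eigenvector of the tree}
We keep the setting of the previous section. Put
\[N_j=E^{r_0(3/2)^j},\qquad T_j=T(N_j),\qquad\rho_j=N_j^{-\delta/8},\qquad\ve_j=\rho_j^{1/20}.\]
Since $sr_0\to\infty$ and $\sigma=o(s)$, each of $E$, $K$ and $\BE|T_{j+1}|$ is at most $N_j^{o(s)}$, uniformly in $j$.

Say that stage $j$ \emph{succeeds} if $\nu_o\ge E$ and the matrix of $T_j$ has a unit eigenvector $\psi_j$, with eigenvalue $\mu_j$, such that
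\begin{gather*}
\sum_{b\text{ terminal}}|\psi_j(b^-)|\le\rho_j,\qquad\operatorname{dist}(\mu_j,\operatorname{spec}(T_j-o))\ge\ve_j,\\
\|\psi_j-\bs_o\|\le(2-2^{-j})E^{-1/3},\qquad|\mu_j-E|\le(2-2^{-j})E^{1/3}.
\end{gather*}
There is at most one such pair. Let $\psi_j^\circ$ be the restriction of $\psi_j$ to the interior. Terminal nodes have $|\psi_j(b)|\le|\psi_j(b^-)|$, so
\begin{equation}\label{resid}
\|\psi_j-\psi_j^\circ\|\le\rho_j,\qquad\|(B-\mu_j)\psi_j^\circ\|\le2\rho_j
\end{equation}
for any matrix $B$ whose columns at the interior nodes agree with those of $T_j$.

\begin{prop}\label{stages}
With probability $1-o(1)$, all stages succeed and $|\mu_{j+1}-\mu_j|\le3\rho_j$ for all $j$. Moreover, for every real $\mu$ and $0<\ve\le\ve_j/2$,
\begin{equation}\label{avoid}
\BP[\text{stage $j$ succeeds and }|\mu_j-\mu|\le\ve]\le K(12\ve)^s.
\end{equation}
This bound also holds conditionally on $\nu_o$ and on any one entire branch at the root.
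\end{prop}

\begin{proof}
We begin with \eqref{avoid}. In $T_j$ we have $\Sigma_o(\lambda)=\sum_ia_i/(\lambda-t_i)$, where $a_i\ge0$ and the $t_i$ are the eigenvalues of $T_j-o$. If stage $j$ succeeds, then $\Sigma_o(\mu_j)=\mu_j$ and
\[1+\sum_ia_i(\mu_j-t_i)^{-2}=\psi_j(o)^{-2}\le3.\]
So $\lambda-\Sigma_o(\lambda)$ has derivative at most $12$ within $\ve_j/2$ of $\mu_j$. The event in \eqref{avoid} thus forces $\mu\in I$ and $|\mu-\Sigma_o(\mu)|\le12\ve$. Now apply Proposition \ref{reg}(b) to five down-branches on which we have not conditioned.

\step{Step 1: stage $0$.}
Apply Lemma \ref{local} at the root of $T_0$, whose depth is at most $r_0$. By \eqref{basic} and \eqref{regular}, the root has $E^2+O(E^{1.2})$ children with probability $1-o(1)$. All $\lambda-\Sigma_a$ with $a\ne o$ are nonzero on $I$, so $T_0-o$ has no eigenvalue in $I$. The equation $\lambda=\Sigma_o(\lambda)$ has a solution $\mu_0=E+O(E^{0.2})$.

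The corresponding eigenvector, scaled to be $1$ at $o$, is given by the products of $g$ along paths. Its squared mass beyond depth one is at most $CE^{2.1-3.2}$. With \eqref{flat}, this gives $\|\psi_0-\bs_o\|=O(E^{-1/2})$. All nodes have $\kappa\le2E^3$, so terminal nodes have depth at least $r_0/4$. Hence $\sum_b|\psi_0(b^-)|\le E^{2.1-0.7(r_0/4-1)}\le\rho_0$.

\step{Step 2: the new part of the tree.}
Suppose that stage $j$ succeeds. Let $O$ be the forest obtained from $T_{j+1}$ by deleting the interior of $T_j$. Its roots are the terminal nodes of $T_j$. Using the recursion in $T_{j+1}$, define
\[\Phi(\lambda)=\sum_{b'\text{ terminal in }T_{j+1}}\ \prod_{a\in O\text{ strictly above }b'}|g_a(\lambda)|.\]
We claim that, except with probability $N_j^{-cs}$,
\begin{equation}\label{next}
|T_{j+1}|\le N_j^s,\qquad\Phi(\mu_j)\le\rho_j,\qquad\operatorname{dist}\big(\mu_j,\operatorname{spec}(T_{j+1}-o)\cup\operatorname{spec}O\big)\ge2\ve_{j+1}.
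\end{equation}
The first bound follows from \eqref{size}. Each eigenvalue in the third is determined by one branch at the root. So by \eqref{avoid}, the third fails with probability at most $2K(24\ve_{j+1})^s\,\BE|T_{j+1}|\le N_j^{-cs}$.

For the second bound, condition on $T_j$ and its diagonal entries. This fixes $\mu_j$ and reveals nothing below the terminal nodes of $T_j$, so \eqref{decay} applies at $\lambda=\mu_j$. On the path from $o$ to $b'$, the interior nodes of $T_j$ have $\prod\kappa\le N_j$. The remaining nodes, including $b'$, have $\prod\kappa\ge N_j^{1/2}$. Apply \eqref{paths} with the function $\kappa^{-\sigma}$ at the former nodes, $\kappa^\alpha$ at $b'$, and $f\kappa^\alpha$ in between. Summing two geometric series gives
\[\BE\big(\Phi(\mu_j)^{s/2}\,\one_{\text{stage $j$ succeeds}}\big)\le Cz_u\langle\kappa^\alpha\rangle'N_j^{\sigma-\alpha/2}\le N_j^{-\alpha/2+o(s)}.\]
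Since $\rho_j^{s/2}=N_j^{-\alpha/4}$, Markov's inequality proves the claim.

\step{Step 3: stage $j+1$.}
Assume \eqref{next}. By \eqref{resid} and Lemma \ref{quasi}, $T_{j+1}$ has an eigenpair with
\[|\mu_{j+1}-\mu_j|\le3\rho_j,\qquad\|\psi_{j+1}-\psi_j^\circ\|\le C\rho_j/\ve_{j+1}.\]
This gives all the conditions for stage $j+1$ except the first. Every nonempty product in $\Phi$ is, up to sign, an entry of the resolvent of $O$. So the resolvent identity gives $\Phi(\mu_{j+1})\le C\rho_jN_j^s/\ve_{j+1}^2$. If $b'$ lies in the component of $O$ with root $b$, then $|\psi_{j+1}((b')^-)|$ equals $|\psi_{j+1}(b^-)|$ times the corresponding product. Also $|\psi_{j+1}(b^-)|\le C\rho_j/\ve_{j+1}$. Therefore
\[\sum_{b'}|\psi_{j+1}((b')^-)|\le C\rho_j^2N_j^s/\ve_{j+1}^3=C\rho_j^{71/40}N_j^s\le\rho_j^{3/2}=\rho_{j+1}.\]
The failure probabilities sum to $\sum_jN_j^{-cs}=o(1)$.
\end{proof}

\subsection{From the tree to the graph}
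Define $T^G_u(N)$ in the same way from the tree of non-backtracking walks in $G$ which start at $u$. Give its nodes fresh independent variables $U$. Call a labelled tree \emph{clean} if its labels are distinct and $\sum z_v\le n^{0.49}$. If $T_u^G(N_j)$ is clean, we identify its nodes with vertices of $G$. Then $\bs_o=\bs_u$, and \eqref{resid} applies with $B=A$.

\begin{lemma}\label{transfer}
Given the weights, a clean tree has the same probability under $T^G_u(N)$ as under $T(N)$, up to a uniform factor $1+o(1)$. The same holds for a pair of vertex-disjoint clean trees with different roots, compared with two independent random trees. If $u$ is regular and $N^\sigma=n^{o(1)}$, then $T(N)$ is clean with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Record the edge numbers $t$ in the given tree or pair $\mathcal T$, and let $Z=\sum_{v\in\mathcal T}z_v$. Let $P_t$ be the sum of $p(t,i)$ over the interior labels $i$ with $mi<t$. By \eqref{basic}, $P_t\le CZx_{\lceil t/m\rceil}/n=o(1)$. Both probabilities contain the product of $p$ over the edges of $\mathcal T$. The remaining factor is $\prod_{t\notin\mathcal T}(1-P_t)$ in the graph and $\exp(-\sum_tP_t)$ in the random trees. The logarithm of their ratio is
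\[O\Big(\sum_{t\in\mathcal T}P_t+\sum_tP_t^2\Big)=O(Z^2n^{-1}\log n)=o(1).\]

Since $z_u\le n^{0.43}$, \eqref{size} gives $\sum_{T(N)}z_v\le n^{0.49}$ with probability $1-o(1)$. Expand the nodes one at a time while this bound holds. Expanding a node labelled $i$ creates a repeated label with probability at most $Cz_in^{-0.51}+Cz_i^2n^{-1}\log n$. These probabilities sum to $O(n^{-0.02}\log n)$.
\end{proof}

\subsection{Proof of Theorem \ref{most}}
By Theorem \ref{all}(i), we may assume $k\ge n^{1/6}$. Let $y=\frac12\sqrt{n/k}$ and $\mathcal U=\{u:y<w_u\le y\log y\}$. By Lemma \ref{deg} and \eqref{count}, whp
\begin{equation}\label{same}
|\mathcal U|=(4m(m+1)+o(1))k,\qquad\cN(\sqrt y-y^{1/4})=|\mathcal U|+o(k).
\end{equation}
Each $u\in\mathcal U$ has its own parameters $E=\sqrt{w_u}\le n^{0.21}$, $\kappa$, $N_j$, and so on. We mark them with a superscript when necessary. The values of $\ell$ agree up to a factor $1+o(1)$.

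\step{Step 1: most hubs are good.}
Whp all but $o(k)$ vertices of $\mathcal U$ are regular; see the Appendix. Condition on the weights. For a regular $u$, let $p$ be the first index with $\ve_p^s\le n^{-4}$, and let $q=p+5$. Then $\log N_p$ lies between $1$ and $3/2$ times $\max(r_0\ell,\,640\log n/(\delta s))$. Consequently,
\[N_q^\sigma=n^{o(1)},\qquad n=N_p^{o(1)},\qquad N_p^{(v)}\le(N_p^{(u)})^2\quad(u,v\in\mathcal U).\]
Call $u$ \emph{good} if it is regular, $T_u^G(N_q)$ is clean, and the first conclusion of Proposition \ref{stages} holds in it up to stage $q$. By Lemma \ref{transfer} and Markov's inequality, whp all but $o(k)$ vertices of $\mathcal U$ are good. For such $u$, write $\mu^u=\mu_p$, $\psi^u=\psi_p^\circ$ and $\ve^u=\ve_q$. Since $(3/2)^5/20<1/2$, \eqref{resid} gives, for all good $u$ and $v$,
\begin{equation}\label{final}
\|(A-\mu^v)\psi^v\|=o(\ve^u),\qquad\|\psi^v-\bs_v\|=o(1).
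\end{equation}

\step{Step 2: their energies are separated.}
We claim that whp $|\mu^u-\mu^v|\ge\ve^u/2$ for all distinct good $u$ and $v$.

Suppose first that their stage $p$ trees are vertex-disjoint. By Lemma \ref{transfer} we may replace these trees by independent ones, and condition on that of $v$. By \eqref{avoid}, the probability of a violation is at most $n^{-4+o(1)}$. We take a union bound over the pairs.

Suppose now that the trees share a vertex. Walk from $u$ to that vertex, then to $v$, and then to any interior vertex of the stage $p$ tree of $v$. Since $\log\kappa_i^{(u)}=(1+o(1))\log\kappa_i^{(v)}$ and $\kappa_i\le n$, this walk has cost at most $(N_p^{(u)})^{5+o(1)}\le N_q^{(u)}$. Removing backtracks only lowers the cost. So $\psi^v$ is supported in the interior of $T^G_u(N_q)$, and the matrix of this tree acts on it as $A$ does.

By interlacing, $\mu_q^{(u)}=\mu^u+o(\ve^u)$ is a simple eigenvalue of that matrix, at distance at least $\ve^u$ from all others. If $|\mu^u-\mu^v|<\ve^u/2$, then \eqref{final} and Lemma \ref{quasi} give $\psi^v=\pm\psi_q^{(u)}+o(1)$. Hence $\bs_v=\pm\bs_u+o(1)$, which is false at the coordinate $v$.

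\step{Step 3: counting.}
For good $u$, the open intervals with centre $\mu^u$ and radius $\ve^u/4$ are disjoint and lie above $\sqrt y-y^{1/4}$. By \eqref{final}, each contains an eigenvalue of $A$. By \eqref{same}, there are only $o(k)$ more eigenvalues above this level than there are intervals. Hence all but $o(k)$ of these eigenvalues are alone in such an interval, counting multiplicity. By \eqref{final} and Lemma \ref{quasi}, the corresponding eigenvector is $\pm\bs_u+o(1)$, with $d_u\to\infty$. By \eqref{same}, the eigenvalues above this level include $\lambda_1,\dots,\lambda_k$. \qed

\section{Appendix}

\noindent\textbf{Proof of \eqref{basic}.}
On $\Omega$ we have $R_t\asymp\sqrt t$. Since $R_{mi}-R_{m(i-1)}=\gamma_i/(R_{mi}+R_{m(i-1)})$, we get $w_i\asymp\gamma_ix_i$. The bound on $p(t,i)$ follows from $p(t,i)\le w_i/(2\sqrt{mn}R_t)$, which is an equality for $t>mi$. The formula for $\bar w_i$ follows by summing $1/R_t=t^{-1/2}+O(t^{-5/6})$. Finally, by partial summation,
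\[\#\{i:z_i\ge y\}\le\frac n{y^2}+\frac{Cn^2}{y^4}\sum_{i>n/y^2}\frac{(1+\gamma_i)^4}{i^2}\le\frac{Cn}{y^2}.\]

\smallskip\noindent\textbf{Proof of \eqref{dens}.}
Given the past, $\xi=R_{mi}-R_{m(i-1)}$ has density $2R_{mi}\gamma_i^{m-1}e^{-\gamma_i}/(m-1)!$, where $\gamma_i\ge\xi R_{mi}$. On the event $R_{mi}\asymp\sqrt i$, this is at most $C\sqrt i\,e^{-c\xi\sqrt i}$. Successive conditioning gives the product bound. For the sum, note that at most $n/x^2$ labels have $x_i\in[x,2x]$, and sum over dyadic $x$.

\smallskip\noindent\textbf{Proof of \eqref{steps}.}
For an up-child $a$ of a node labelled $j$, partial summation on $\Omega$ gives
\[\BE z_a^{4/5}\le Cj^{-1/2}\sum_{i\le j}(1+\gamma_i)^2i^{-1/2}x_i^{4/5}\le Cx_j^{4/5}.\]
A down-child has label $i\in(j,n]$ with probability proportional to $i^{-1/2}$, up to constants. Its moment is bounded in the same way, using the sums of $\gamma_i^4$ from the left if $j\le n/2$ and from the right otherwise.

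Let $j_0=\lfloor c'n/M^2\rfloor$ with $c'$ small. Labels $i\le j_0$ have $\bar w_i\ge w_i/2$. For $j\le j_0$, the labels $i\le j$ with $w_i<2M$ have intervals of total length at most $jM/\sqrt{mn}\le\frac12R_{m(j-1)+1}$. So every edge goes to a label with $\bar w_i\ge M$ with probability at least $c\sqrt{j_0/n}\ge c/M$. A node with such a label is heavy with probability at least $1/2$.

\smallskip\noindent\textbf{Most vertices of $\mathcal U$ are regular.}
At most $n/y^{2.01}=o(k)$ vertices of $\mathcal U$ have $x_u>E^{2.01}$. If $x_u<E$, then $\gamma_u\ge c\sqrt y$, and the expected number of such vertices is $O(ne^{-c\sqrt y})=o(k)$.

For the sum in \eqref{regular}, the term $i=u$ is at most $n^{0.9}$. Fix $w_u=E^2$ and integrate the other terms against the $q_i$. By \eqref{dens}, the first condition in \eqref{bad} contributes at most
\[CnE^{1.8}\big(E^{2.02\cdot2.003-6}+E^{2(2.003-3)}\big)\le nE^{-0.1}.\]
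The second condition holds for $O(nt^{-2.004})$ labels with $z_i\in[t,2t]$ on average, so it contributes $O(nE^{-0.002})$. The third forces $\gamma_i\ge c\sqrt{\kappa_i}$, and contributes $O(ne^{-cE})$. Since $\sum_u\int_y^\infty q_u(w)\,dw=O(k)$, Markov's inequality shows that the expected number of irregular vertices in $\mathcal U$ is $o(k)$.

\end{document}
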